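\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\rist}{rist}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Eq}{Eq}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\Lv}{\mathcal{L}}

\begin{document}

\title[Non-closed products in groups containing their square]{Non-closed products
in regular branch groups\\ and in groups containing their own square}
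\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20E26, 20E08; Secondary 20E18, 20E10, 20E07}
\keywords{Branch groups, profinite topology, double coset separability,
Wilson--Zalesskii property, direct squares, group laws}

\begin{abstract}
We prove that no finitely generated regular branch group is double coset
separable. This removes the hypothesis of bounded activity from a theorem of
D'Angeli and Rodaro and answers a question of theirs. In fact no tree is needed:
if $K$ is an infinite finitely generated group and a finite-index subgroup of
$K\times K$ embeds in $K$, then $K$ is not double coset separable, and no
residually finite group containing $K$ has even the Wilson--Zalesskii property.
This covers all finitely generated self-replicating branch groups. In finitely
generated regular branch groups which are finite-state or have no non-abelian
free subgroup, we exhibit two closed finitely generated subgroups with trivial
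intersection and non-closed product.
\end{abstract}

\maketitle
\raggedbottom

\section{Introduction}\label{sec:intro}

A group $G$ is \emph{subgroup separable} if its finitely generated subgroups are
closed in the profinite topology, and \emph{double coset separable} if the same
is true of all products $PQ$ of two finitely generated subgroups. Suppose that
$G$ is residually finite, and write $\cl Y$ for the closure of $Y\subseteq G$ in
the profinite completion $\widehat G$. Then $G$ has the
\emph{Wilson--Zalesskii property} if
\[
 \cl P\cap\cl Q=\cl{P\cap Q}
\]
for all finitely generated $P,Q\le G$. Minasyan proved that every double coset
separable group has this property \cite[Corollary~1.2]{Min23}, and he gave a
subgroup separable group which does not.

The first Grigorchuk group and the Gupta--Sidki $3$-group have closed finitely
generated subgroups \cite{GW03,Gar16}, and it was conjectured in \cite{GLN21}
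that finite products of such subgroups are closed too. D'Angeli and Rodaro
\cite{DR26} recently refuted this. Their main theorem states that a finitely
generated regular branch group \emph{with bounded activity} is not double coset
separable. They also treat groups which are weakly regular branch over a finitely
generated subgroup, and they allow polynomial activity if the derived subgroup of
the branching subgroup has an element of maximal activity degree
\cite[Theorems~C and~6.1]{DR26}. In each case the argument ends by producing an
automorphism which is too active to lie in the group. They ask whether the
activity assumption can be omitted \cite[Question~9.1]{DR26}.

We show that it can, and that the only relevant feature of a regular branch group
is that it virtually contains its own square. We say that a group $A$
\emph{virtually embeds} in $B$ if some finite-index subgroup of $A$ is isomorphic
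to a subgroup of $B$.

\begin{thmx}\label{thm:A}
Let $K$ be an infinite finitely generated group such that $K\times K$ virtually
embeds in $K$. Then no residually finite group containing $K$ has the
Wilson--Zalesskii property. In particular, no group containing $K$ is double
coset separable.
\end{thmx}

Finite generation cannot be dropped, as an infinite direct sum of copies of $C_2$
shows. For the applications, let $T_d=X^*$ be the rooted tree over
$X=\{0,\ldots,d-1\}$, $d\ge2$, and let $\lambda_v(g)$ be the copy of an
automorphism $g$ supported below the vertex $v$. As in \cite{DR26}, we abbreviate
$\lambda=\lambda_0$ and $\rho=\lambda_{d-1}$. The remaining terminology is
recalled in Section~\ref{sec:prelim}.

\begin{corollary}\label{cor:main}
The following groups do not have the Wilson--Zalesskii property, and are not
double coset separable:
\begin{enumerate}
\item finitely generated regular branch groups;
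\item subgroups of $\Aut(T_d)$ containing a finitely generated $K\ne1$ with
$\lambda_x(K)\le K$ for all $x\in X$;
\item finitely generated self-replicating branch groups and, more generally,
finitely generated branch groups in which two vertices of different levels have
abstractly commensurable rigid stabilisers;
\item infinite finitely generated residually finite groups $G$ which are
abstractly commensurable with $G^n$ for some $n\ge2$.
\end{enumerate}
\end{corollary}

To our knowledge, the failure of the Wilson--Zalesskii property is new even for
the first Grigorchuk group.

The products found in \cite{DR26} have closed factors with trivial intersection,
whereas Theorem~\ref{thm:A} gives no such information. Its proof also depends on
the classification of finite simple groups. For groups acting on trees we have a
more explicit statement, with an elementary proof.

\begin{thmx}\label{thm:B}
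Let $G\le\Aut(T_d)$ be level-transitive, and let $1\ne K\le G$ satisfy
$\lambda_x(K)\le K$ for all $x\in X$. Suppose that $K$ is generated as a monoid
by $m$ elements. Let $V$ be a proper subset of some level with $|V|=2m$, and put
\[
 \phi(x)=\prod_{v\in V}\lambda_v(x),\qquad
 P=\{\lambda(x)\rho(\phi(x)):x\in K\},\qquad
 Q=\{\lambda(y)\rho(y):y\in K\}.
\]
Then $P\cong Q\cong K$ and $P\cap Q=1$. Both subgroups are closed in $G$ if $G$
is regular branch over $K$, or if $G$ is self-similar and $K$ is closed. The
product $PQ$ is not closed in $G$ in each of the following cases:
\begin{enumerate}
\item $K$ has no non-abelian free subgroup;
\item $K$ is subgroup separable;
\item $K$ consists of finite-state automorphisms;
\item $K$ has subexponential activity.
\end{enumerate}
\end{thmx}

Case~(2) gives a second proof that finitely generated regular branch groups are
not double coset separable. Case~(1) includes all torsion groups and all amenable
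groups, and case~(3) all groups generated by finite automata. Case~(4) includes
bounded and polynomial activity, with no condition on the derived subgroup.

Let us outline the proofs. From \cite{DR26} we take the idea of encoding a
recursive equation by the graph of an endomorphism and a diagonal subgroup, and
of solving it in finite quotients by truncation. In a general group there is no
reason why a particular recursion should be unsolvable, so we suppose that the
solutions exist and use them as coefficients in a second recursion. This produces
two elements whose only relations are laws of a large subgroup. On a tree they
generate a free group, which leads to Theorem~\ref{thm:B}. For
Theorem~\ref{thm:A} we show that the Wilson--Zalesskii property forces any two
elements to satisfy a relation which fails in $C_q\wr\mathbb Z$, for a suitable
prime $q$. A law of this kind bounds the rank of the Sylow $q$-subgroups of a
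finitely generated profinite group, and this is incompatible with containing
arbitrarily large direct powers.

Section~\ref{sec:prelim} contains the preliminaries. Theorems~\ref{thm:A}
and~\ref{thm:B} are proved in Sections~\ref{sec:A} and~\ref{sec:B}, which are
independent of each other. Section~\ref{sec:examples} proves
Corollary~\ref{cor:main} and treats the two families of examples named in
\cite[Question~9.1]{DR26}. Section~\ref{sec:questions} records what our methods
leave undecided.

\section{Preliminaries}\label{sec:prelim}

Groups act on the right, $g^h=h^{-1}gh$, $[g,h]=g^{-1}h^{-1}gh$, and $G'$ is the
derived subgroup of $G$. Homomorphisms are written on the left. A general
reference for branch groups is \cite{BGS03}.

\subsection{Sections and rigid embeddings}
Let $\Lv_n=X^n$ be the $n$-th level of $T_d$. Two words over any alphabet are
\emph{incomparable} if neither is a prefix of the other. The \emph{section}
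$g|_v$ of $g\in\Aut(T_d)$ is given by $(vu)^g=v^gu^{g|_v}$. The automorphism
$\lambda_v(g)$ sends $vu$ to $vu^g$ and fixes all other vertices. Each
$\lambda_v$ is an injective endomorphism of $\Aut(T_d)$, we have
$\lambda_{vw}=\lambda_v\lambda_w$, and the images of $\lambda_v$ and $\lambda_w$
commute when $v$ and $w$ are incomparable.

For $G\le\Aut(T_d)$, let $\St_G(v)$ and $\St_G(n)$ be the stabilisers of $v$ and
of all vertices of $\Lv_n$. The \emph{rigid stabiliser} of $v$ is
$\rist_G(v)=G\cap\lambda_v(\Aut(T_d))$. The group $G$ is \emph{self-similar} if
it contains the sections of its elements, and \emph{self-replicating} if moreover
$\{g|_v:g\in\St_G(v)\}=G$ for every $v$.

An automorphism with finitely many distinct sections is \emph{finite-state}. Let
$A_n(g)$ be the number of $v\in\Lv_n$ with $g|_v\ne1$. A group has
\emph{bounded activity} if $\sup_nA_n(g)<\infty$ for each of its elements, and
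\emph{subexponential activity} if $\limsup_nA_n(g)^{1/n}\le1$ for each of them.

\subsection{Branching}
A level-transitive group $G$ is \emph{branch} if
$\prod_{v\in\Lv_n}\rist_G(v)$ has finite index in $G$ for all $n$. The next
definition is equivalent to the one used in \cite{DR26}, and does not include
self-similarity.

\begin{definition}\label{def:branch}
A level-transitive group $G\le\Aut(T_d)$ is \emph{regular branch} over a
finite-index normal subgroup $K$ if $\prod_{x\in X}\lambda_x(K)$ is a
finite-index subgroup of $K$.
\end{definition}

\begin{lemma}[{\cite[Theorem~4]{Gri00}, \cite[Lemma~2.2]{BSZ12}}]\label{lem:grig}
A non-trivial normal subgroup of a level-transitive group $G\le\Aut(T_d)$
contains $\rist_G(v)'$ for all vertices $v$ of sufficiently large level.
\end{lemma}

The following lemma is essentially due to Ab\'ert \cite{Abe05}. We repeat his
argument, since $K$ need not be level-transitive.

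\begin{lemma}\label{lem:lawless}
If $1\ne K\le\Aut(T_d)$ and $\lambda_x(K)\le K$ for all $x\in X$, then $K$
satisfies no non-trivial law.
\end{lemma}

\begin{proof}
Fix $h\in K$ and a vertex $u$ with $u^h\ne u$. Given a reduced word
$l_1\cdots l_n$, we find values of the variables in $K$ and a vertex $v_0$ such
that the vertices $v_i=v_0^{l_1\cdots l_i}$, $0\le i\le n$, are distinct. By
induction we may suppose that $v_0,\ldots,v_{n-1}$ are distinct and that
$v_n=v_j$ for some $j<n$. Choose a descendant $v_0'$ of $v_0$ whose trajectory
$v_0',\ldots,v_n'$ has $v_{n-1}'=v_{n-1}u$. If $v_n'\ne v_j'$ we are done.

Otherwise, after inverting a variable if necessary, $l_n$ is a variable, with
value $g$ say. Replace this value by $\lambda_{v_{n-1}}(h)g$. Only the images of
descendants of $v_{n-1}$ change. Since $l_{n-1}\ne l_n^{-1}$, the vertices
$v_0',\ldots,v_{n-1}'$ are unaffected, while $v_n'$ becomes a different
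descendant of $v_j$.
\end{proof}

\subsection{Profinite topology}
Homomorphisms are continuous for the profinite topologies, and a closed subset
of a finite-index subgroup is closed in the whole group. If $B$ is residually
finite, then the \emph{equaliser}
\[
 \Eq(\alpha,\beta)=\{x\in A:\alpha(x)=\beta(x)\}
\]
of two homomorphisms $\alpha,\beta\colon A\to B$ is closed in $A$, and the graph
of $\alpha$ is closed in $A\times B$. A bar always denotes closure in the
profinite completion of the ambient group $G$.

\begin{lemma}\label{lem:direct}
Let $G$ have the Wilson--Zalesskii property, and let $A_1,\ldots,A_n\le G$ be
finitely generated subgroups which generate their direct product. Then
$\cl{A_1\cdots A_n}=\cl{A_1}\times\cdots\times\cl{A_n}$. If $A_i\cong A_j$, then
$\cl{A_i}\cong\cl{A_j}$.
\end{lemma}

\begin{proof}
The closures commute, and $\cl{A_1}\cdots\cl{A_{i-1}}=\cl{A_1\cdots A_{i-1}}$
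meets $\cl{A_i}$ trivially by the Wilson--Zalesskii property. For $i\ne j$, let
$D\le A_i\times A_j$ be the graph of an isomorphism. Then $\cl D$ projects onto
$\cl{A_i}$ and onto $\cl{A_j}$, and it meets each of them trivially because $D$
meets $A_i$ and $A_j$ trivially. So $\cl D$ is the graph of an isomorphism.
\end{proof}

\subsection{Commutators and laws in finite groups}
This subsection is needed only for Theorem~\ref{thm:A}. The first result is a
special case of a theorem of Nikolov and Segal.

\begin{theorem}[{\cite[Theorem~1.2]{NS12}}]\label{thm:NS}
For every $m$ there is an integer $f=f(m)$ with the following property. Let
$F=\langle y_1,\ldots,y_m\rangle$ be finite, and let $z_1,\ldots,z_{2mf}$ be the
sequence $y_1,y_1^{-1},\ldots,y_m,y_m^{-1}$ repeated $f$ times. Then every
element of $F'$ has the form $[g_1,z_1]\cdots[g_{2mf},z_{2mf}]$ with $g_j\in F$.
\end{theorem}

We also use four other known facts. The \emph{rank} of a profinite group is the
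supremum of the minimal numbers of topological generators of its closed
subgroups.
\begin{itemize}
\item[(F1)] Only finitely many non-abelian finite simple groups satisfy a given
non-trivial law (Jones \cite{Jon74}, together with the classification).
\item[(F2)] A topologically finitely generated profinite group of finite exponent
is finite. This is the solution of the restricted Burnside problem, completed by
Zelmanov \cite{Zel90,Zel91}.
\item[(F3)] Let $q$ be a prime. A normal subgroup of a finite group $F$ which
centralises all chief factors of $F$ of order divisible by $q$ has a normal
$q$-complement \cite[Theorem~A.13.8]{DH92}.
\item[(F4)] A topologically finitely generated pro-$q$ group which involves
$C_q\wr C_{q^n}$ for only finitely many $n$ is $q$-adic analytic (Shalev
\cite{Sha92}), and hence has finite rank \cite{DDMS99}.
\end{itemize}

Let $F_2$ be the free group on $\mathbf a,\mathbf t$, and put
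$\mathbf a_n=\mathbf a^{\mathbf t^n}$. We identify the base group of
$C_q\wr\mathbb Z$ with $\mathbb F_q[T^{\pm1}]$, and map $F_2$ onto
$C_q\wr\mathbb Z$ in the standard way, so that $\mathbf a_n\mapsto T^n$. Call
$u\in F_2$ \emph{$q$-essential} if its image is non-trivial. The next lemma is a
version for a single prime of results of Wilson \cite{Wil91} and of Burns and
Medvedev \cite{BM03}, and its proof follows familiar lines.

\begin{lemma}\label{lem:rank}
If a topologically finitely generated profinite group $\Gamma$ satisfies a
$q$-essential law $u$, then its Sylow $q$-subgroups have finite rank.
\end{lemma}

\begin{proof}
If $\mathbf t$ has non-zero exponent sum in $u$, replace $u$ by $[u,\mathbf a]$,
which is again $q$-essential. The image of $u$ is now a non-zero element of
$\mathbb F_q[T^{\pm1}]$. It generates an ideal of finite index, so it divides
$T^e-1$ for some $e\ge1$. Therefore the following holds in every group satisfying
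$u$:
\begin{itemize}
\item[($*$)] if $g$ normalises subgroups $B\trianglelefteq A$ and $A/B$ is an
elementary abelian $q$-group, then $g^e$ centralises $A/B$.
\end{itemize}
By (F1) there is $b\ge1$ divisible by $|\Aut(S)|$ for every non-abelian finite
simple group $S$ satisfying $u$.

Let $F$ be a finite continuous quotient of $\Gamma$, let $g\in F$, and let $M$ be
a chief factor of $F$ of order divisible by $q$. We claim that $g^{eb}$
centralises $M$. We may assume that $M$ is a minimal normal subgroup and, by
($*$), that it is non-abelian. Let $S$ be one of its simple factors, $k$ the
length of the $\langle g\rangle$-orbit of $S$, and $R\ne1$ a Sylow $q$-subgroup
of $S$. Choose $s\in S$ with $R^{g^ks}=R$. Then $gs$ permutes the factors of
$A=R\times R^g\times\cdots\times R^{g^{k-1}}$ cyclically, and ($*$) applied to
the Frattini quotient of $A$ gives $k\mid e$. Thus $g^e$ normalises $S$ and
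$g^{eb}$ centralises it, which proves the claim.

The closed subgroup $U$ generated by the $eb$-th powers in $\Gamma$ is open by
(F2), so it is topologically finitely generated. By (F3), its image in every
finite continuous quotient of $\Gamma$ has a normal $q$-complement. Hence a Sylow
$q$-subgroup $U_q$ of $U$ is isomorphic to a quotient of $U$, and is
topologically finitely generated. By ($*$), it does not involve
$C_q\wr C_{q^n}$ when $q^n>e$. So $U_q$ has finite rank by (F4), and it has
finite index in a Sylow $q$-subgroup of $\Gamma$.
\end{proof}

\section{Proof of Theorem A}\label{sec:A}

\subsection{From virtual embeddings to embeddings}
We first pass to a subgroup which contains its square outright. The commutator
computation in the next lemma is a standard one for subdirect products. For a
related finiteness result in branch groups, see Francoeur's appendix to
\cite{CLB23}.

\begin{lemma}\label{lem:good}
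Let $(M_j)_{j\in J}$ be pairwise commuting finitely generated subgroups of a
group $L$, and let $D\le L$. Call $j$ \emph{good} if $M_j'\le E'$ for some
finitely generated $E\le D$.
\begin{enumerate}
\item[(a)] If $[L:D]=k<\infty$, then all but at most $2\log_2k$ indices are good.
\item[(b)] If $L$ is finitely generated and $D=L'$, then all but finitely many
indices are good.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $M_S=\langle M_j:j\in S\rangle$. Every $J_0\subseteq J$ has a finite subset
$S$ with $M_{J_0}=(D\cap M_{J_0})M_S$, and in case~(a) we can take
$|S|\le\log_2k$. Indeed, $M_S$ is normal in $M_{J_0}$, so these products are
subgroups. In case~(a) we add indices to $S$ one at a time, at least halving the
index at each step. In case~(b) we use that the image of $M_{J_0}$ in $L/L'$ is
finitely generated.

Choose such a subset $S_1$ for $J$, and then such a subset $S_2$ for
$J\setminus S_1$. Let $j\notin S_1\cup S_2$. For each $x$ in a finite generating
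set of $M_j$ there are $x_1\in M_{S_1}$ and $x_2\in M_{S_2}$ with
$xx_1,xx_2\in D$. Let $E$ be generated by all these products. The subgroups
$M_j,M_{S_1},M_{S_2}$ commute pairwise, so $[xx_1,yy_2]=[x,y]$, and $xx_1$ acts
on $M_j$ by conjugation as $x$ does. Hence $E'\cap M_j$ is normal in $M_j$ and
contains the commutators of the generators. Thus $j$ is good.
\end{proof}

\begin{proposition}\label{prop:reduction}
Let $K$ be as in Theorem~\ref{thm:A}. Then $K$ has a finitely generated subgroup
$H\ne1$ such that $H\times H$ embeds in $H'$.
\end{proposition}

\begin{proof}
There are a subgroup $K_0\le K$ of finite index $r$ and an embedding
$K_0\times K_0\to K$. Let $\mu_0,\mu_1\colon K_0\to K$ be its restrictions to the
factors. For a binary word $w=i_1\cdots i_n$, let $D_w$ be the domain of the
partially defined homomorphism $\mu_w=\mu_{i_1}\cdots\mu_{i_n}$. Since
$D_{wi}=\mu_i^{-1}(D_w)$, we have $[K:D_w]\le r^{|w|}$. The maps $\mu_w$ are
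injective, and for incomparable words their images commute and intersect
trivially.

\emph{Step 1: a finite-index subgroup $L$ with $L'\times L'\hookrightarrow L'$.}
Choose $n$ with $2^n\ge2n\log_2r+2$. Form a directed graph on $\{0,1\}^n$ with
an edge $w\to v$ whenever $\mu_v(D_v')\le D_w'$. By Lemma~\ref{lem:good}(a),
applied to $D_w\le K$ and the subgroups $\mu_v(D_v)$, at least two edges leave
every vertex. Take $w$ in a strongly connected component which no edge leaves.
There are then two closed walks at $w$ with different first edges. Put $L=D_w$.
For a closed walk $w\to v_1\to\cdots\to v_k=w$, the map $\mu_{v_1\cdots v_k}$ is
defined on $L'$ and sends $L'$ into itself. We obtain incomparable words
$u_0,u_1$ such that $\mu_{u_0}$ and $\mu_{u_1}$ restrict to endomorphisms of
$L'$. Moreover $L'\ne1$, since otherwise $K$ would be virtually $\mathbb Z^k$ for
some $k\ge1$ and would contain $\mathbb Z^{2k}$.

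\emph{Step 2: finite generation.}
The words $w_j=u_1^ju_0$, $j\ge0$, are pairwise incomparable. The subgroup
$B_j=L\cap\mu_{w_j}^{-1}(L)$ has finite index in $L$ and contains $L'$. By
Lemma~\ref{lem:good}(b), applied to the subgroups $\mu_{w_j}(B_j)\le L$, there is
$j$ such that $\mu_{w_j}(B_j')$ lies in a finitely generated subgroup of $L'$.
The group $L'/B_j'$ is finitely generated, being a subgroup of $B_j/B_j'$. So
$\mu_{w_j}(L')$ also lies in a finitely generated subgroup $A\le L'$. Now
$A\ne1$, and $A$ contains
$\mu_{w_ju_0}(A)\times\mu_{w_ju_1}(A)\cong A\times A$.

\emph{Step 3: passing to the derived subgroup.}
A non-trivial finitely generated abelian group does not contain its square, so
$A'\ne1$. The group $A$ contains infinitely many pairwise commuting copies of
itself. Lemma~\ref{lem:good}(b) therefore gives a finitely generated $H\le A'$
such that $H'$ contains a copy of $A'$. In particular $H\ne1$, and
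$H\times H\le A'\times A'\hookrightarrow A'\hookrightarrow H'$.
\end{proof}

\subsection{Approximate solutions}
For the rest of this section we suppose, aiming at a contradiction, that $K$ lies
in a residually finite group $G$ with the Wilson--Zalesskii property. Let $H$ be
given by Proposition~\ref{prop:reduction}. All finite direct powers of $H$ embed
in $H$. We fix a subgroup $H\times H\times H\le G$, identify $H$ with its first
factor, and fix an embedding $\nu\colon H\to H'$.

\begin{lemma}\label{lem:equaliser}
Let $E$ be a finitely generated group, let $\alpha,\beta,\gamma\colon E\to H$ be
homomorphisms, and let $y\in H$. Suppose that for every homomorphism $\pi$ from
$H$ to a finite group there is $x\in E$ with $\gamma(x)=y$ and
$\pi\alpha(x)=\pi\beta(x)$. Then $y\in\cl{\gamma(\Eq(\alpha,\beta))}$.
\end{lemma}

\begin{proof}
Consider the finitely generated subgroups
\[
 P=\{(\gamma(x),\alpha(x),\beta(x)):x\in E\},\qquad
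 Q=\{(h,k,k):h,k\in H\}
\]
of $G$, and put $W=1\times H\times H$. Let $N\trianglelefteq G$ have finite
index. Applying the hypothesis to the quotient of $H$ by $\{h:(1,1,h)\in N\}$, we
see that $P\cap QN\cap yW$ is non-empty. The compact sets
$\cl P\cap\cl Q\,\cl N\cap y\cl W$ decrease with $N$, so they have a common point
$\xi$. It lies in $\cl P\cap\cl Q=\cl{P\cap Q}$. By Lemma~\ref{lem:direct} we
have $\cl{HW}=\cl H\times\cl W$. The projection to $\cl H$ is continuous, and it
sends $\xi$ to $y$ and $P\cap Q$ onto $\gamma(\Eq(\alpha,\beta))$.
\end{proof}

\subsection{A relation between any two elements}
Consider the graph on $\mathbb Z$ in which $n$ is joined to
$\lfloor n/2\rfloor$. Its only cycles are the loops at $0$ and $-1$, but it
acquires further cycles modulo every positive integer. We encode its paths by two
homomorphisms, in the manner of Post's correspondence problem.

\begin{proposition}\label{prop:relation}
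Let $q$ be a prime dividing the order of the image of $H$ in some finite quotient
of $G$. Then for all $a,t\in H$ there is a $q$-essential word $u$ with
$u(a,t)=1$.
\end{proposition}

\begin{proof}
Choose $z\in H$ whose image in that quotient has order $q$. Let $E$ be the free
group on $\tau,e_0,e_1,e_2,e_3$, and put $e_{4k+c}=e_c^{\tau^k}$ for
$k\in\mathbb Z$ and $0\le c\le3$. Define $\alpha_0,\beta_0\colon E\to F_2$ by
\[
 \alpha_0(\tau)=\mathbf t^2,\qquad \beta_0(\tau)=\mathbf t^4,\qquad
 \alpha_0(e_n)=\mathbf a_{\lfloor n/2\rfloor},\qquad
 \beta_0(e_n)=\mathbf a_n
\]
for $0\le n\le3$. The last two formulas then hold for all $n\in\mathbb Z$. Let
$\chi(x)$ be the exponent sum of the generator $e_1$ in $x\in E$, so that
$\chi(e_n)=1$ if $n\equiv1\pmod4$ and $\chi(e_n)=0$ otherwise. Let $\alpha(x)$
and $\beta(x)$ be the values at $(a,t)$ of the words $\alpha_0(x)^{\mathbf a}$
and $\beta_0(x)$, and let $\gamma(x)=z^{\chi(x)}$.

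We check the hypothesis of Lemma~\ref{lem:equaliser} for $y=z$. Given $\pi$,
choose $j,l\ge2$ such that the order of $\pi(t)$ divides $2^l(2^j-1)$. Let
$n_0,n_1,\ldots,n_r$ be the sequence
\[
 0,\ 1,\ 3,\ \ldots,\ 2^j-1,\ 2(2^j-1),\ \ldots,\ 2^l(2^j-1),
\]
in which $n_{i-1}=\lfloor n_i/2\rfloor$, and put $x=e_{n_1}\cdots e_{n_r}$. Only
$n_1$ is congruent to $1$ modulo $4$, so $\gamma(x)=z$. Furthermore,
\[
 \alpha_0(x)^{\mathbf a}=\mathbf a_{n_1}\cdots\mathbf a_{n_{r-1}}\mathbf a_0,
 \qquad
 \beta_0(x)=\mathbf a_{n_1}\cdots\mathbf a_{n_{r-1}}\mathbf a_{n_r}.
\]
Since $\pi(t)^{n_r}=1$, we get $\pi\alpha(x)=\pi\beta(x)$.

Lemma~\ref{lem:equaliser} and the choice of $z$ now give a new element $x\in E$
with $\alpha(x)=\beta(x)$ and $\chi(x)\equiv1\pmod q$. The word
$u=\alpha_0(x)^{\mathbf a}\beta_0(x)^{-1}$ satisfies $u(a,t)=1$. Suppose that it
is not $q$-essential. Then $\mathbf t$ has exponent sum zero in $u$, hence so has
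$\tau$ in $x$. Thus $x$ is a product of elements $e_n^{\pm1}$. If $c_n$ is the
exponent sum of $e_n$ in this product, reduced modulo $q$, then
\[
 \sum_{n\ne0,-1}c_n\bigl(T^n-T^{\lfloor n/2\rfloor}\bigr)=0
 \qquad\text{in }\mathbb F_q[T^{\pm1}].
\]
Looking at the largest $n\ge1$ and at the smallest $n\le-2$ with $c_n\ne0$, we
find that neither exists. So $c_n=0$ for all $n\notin\{0,-1\}$, and
$\chi(x)\equiv0\pmod q$. This is a contradiction.
\end{proof}

\subsection{Two elements whose relations are laws}

\begin{proposition}\label{prop:generic}
There are $a,t\in H$ such that every $u\in F_2$ with $u(a,t)=1$ is a law of
$\cl{H'}$.
\end{proposition}

\begin{proof}
Let $s_1,\ldots,s_m$ generate $H$, let $f=f(m)$ be as in Theorem~\ref{thm:NS},
and put $n=4mf$ and $I=\{1,\ldots,n\}\times\{1,\ldots,m\}$. Fix an embedding
$H\times H^I\to H$, and let $\mu_0$ and $\mu_i$, $i\in I$, now denote its
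restrictions to the factors. Put $\kappa=\mu_0\nu$. For a family
$\mathbf d=(d_i)_{i\in I}$ of elements of $H$ and for $y\in H$, consider the
equation
\begin{equation}\label{eq:recursion}
 x=\kappa(y)\prod_{i\in I}\mu_i(x^{d_i}).
\end{equation}
For $s\in H$, let $Y(\mathbf d,s)$ be the set of $y\in\langle s\rangle$ for which
it has a solution $x\in H$. We call a subgroup of $\langle s\rangle$ \emph{dense}
if it has the same image as $\langle s\rangle$ in every finite quotient of $G$.
Thus $\langle s^k\rangle$ is dense exactly when $k$ is prime to the orders of all
these images. It follows that a finite intersection of dense subgroups of
$\langle s\rangle$ is dense.

\emph{Step 1: $Y(\mathbf d,s)$ is a dense subgroup of $\langle s\rangle$.}
Define endomorphisms of $H$ by $\theta_i(x)=\mu_i(x^{d_i})$ and
$\theta(x)=\prod_{i\in I}\theta_i(x)$. For $w=i_1\cdots i_k\in I^*$ put
$\theta_w=\theta_{i_1}\cdots\theta_{i_k}$, so that
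$\theta^k(x)=\prod_{w\in I^k}\theta_w(x)$. If $w\ne w'$, then the words $w0$ and
$w'0$ over $I\cup\{0\}$ are incomparable, so the images of $\theta_w\mu_0$ and
$\theta_{w'}\mu_0$ commute.

Let $\pi\colon H\to F$ be a homomorphism to a finite group, let
$k=|\Hom(H,F)|$, and let $w\in I^k$. By the pigeonhole principle we can write
$w=w_1w_2w_3$, with $w_2$ non-empty and $\pi\theta_{w_1}=\pi\theta_{w_1w_2}$.
Then $\pi\theta_w\mu_0=\pi\theta_{w_1w_3}\mu_0$. The image of this homomorphism
commutes with itself, so the homomorphism kills $H'$, and $\pi\theta_w\kappa$ is
trivial. Hence $\pi\theta^k\kappa$ is trivial. For $c=\kappa(s)$ and
$x=c\,\theta(c)\cdots\theta^{k-1}(c)$ we have $c\,\theta(x)=x\,\theta^k(c)$, and
therefore $\pi(x)=\pi(\kappa(s)\theta(x))$. This is the hypothesis of
Lemma~\ref{lem:equaliser} for the element $s$, with $E=\langle s\rangle\times H$
and
\[
 \alpha(y,x)=x,\qquad\beta(y,x)=\kappa(y)\theta(x),\qquad\gamma(y,x)=y.
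\]
Since $\gamma(\Eq(\alpha,\beta))=Y(\mathbf d,s)$, the assertion follows.

\emph{Step 2: coordinates.}
Define a descending chain of subgroups by $R_0=H$ and
$R_{k+1}=\kappa(H)\prod_{i\in I}\mu_i(R_k)$, and let $R$ be its intersection.
Each $x\in R$ has a unique expression $x=\kappa(y)\prod_i\mu_i(x_i)$ with
$y,x_i\in H$, and uniqueness shows that $x_i\in R$. So the formulas
\[
 \varepsilon_\varnothing(x)=y,\qquad\varepsilon_{iw}(x)=\varepsilon_w(x_i)
\]
define homomorphisms $\varepsilon_w\colon R\to H$ for all $w\in I^*$. If all
$d_i$ lie in $R$, then a solution $x$ of \eqref{eq:recursion} lies in every
$R_k$, by induction on $k$. Thus $x\in R$, and
\begin{equation}\label{eq:coordinates}
 \varepsilon_\varnothing(x)=y,\qquad
 \varepsilon_{iw}(x)=\varepsilon_w(x)^{\varepsilon_w(d_i)}.
\end{equation}

\emph{Step 3: two rounds of recursion.}
Let $\mathbf 1$ be the trivial family. For $y\in Y(\mathbf1,s_l)$ choose a
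corresponding solution $\delta(y)$. By \eqref{eq:coordinates},
$\varepsilon_w(\delta(y))=y$ for every $w$. Let $r_l$ generate the cyclic group
$Y(\mathbf1,s_l)$.

For $1\le j\le n$, let $\mathbf d^j$ be the family with entry $\delta(r_l)$ at
$(j,l)$, for $1\le l\le m$, and with all other entries trivial. By
\eqref{eq:coordinates}, a solution $x$ of \eqref{eq:recursion} for $\mathbf d^j$
and $y$ satisfies $\varepsilon_w(x)=y^{g_j(w)}$, where
\[
 g_j(\varnothing)=1,\qquad
 g_j\bigl((j',l)w\bigr)=
 \begin{cases}g_j(w)\,r_l&\text{if }j'=j,\\ g_j(w)&\text{if }j'\ne j.\end{cases}
\]
Let $y_l$ generate the dense subgroup
$Y(\mathbf1,s_l)\cap\bigcap_{j=1}^nY(\mathbf d^j,s_l)$ of $\langle s_l\rangle$.
Let $z_1,\ldots,z_n$ be the sequence $y_1,y_1^{-1},\ldots,y_m,y_m^{-1}$ repeated
$2f$ times. Choose a solution $x_j$ of \eqref{eq:recursion} for $\mathbf d^j$ and
$z_j$, and put
\[
 c_j=x_j^{-1}\delta(z_j),\qquad a=c_1\cdots c_{n/2},\qquad
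 t=c_{n/2+1}\cdots c_n.
\]
These elements lie in $R$, and $\varepsilon_w(c_j)=[g_j(w),z_j]$.

\emph{Step 4: conclusion.}
Let $\pi$ be a homomorphism from $G$ to a finite group, and put $F=\pi(H)$. By
density, $F$ is generated by the elements $\pi(y_l)$, and also by the elements
$\pi(r_l)$. As $F$ is finite, the latter generate it as a monoid. Since $g_j(w)$
depends only on the letters of $w$ with first coordinate $j$, the tuple
$(\pi g_1(w),\ldots,\pi g_n(w))$ takes every value in $F^n$. By
Theorem~\ref{thm:NS}, the pair $(\pi\varepsilon_w(a),\pi\varepsilon_w(t))$ takes
every value in $F'\times F'$. So if $u(a,t)=1$, then $u$ is a law of
$F'=\pi(H')$. This holds for every $\pi$, hence $u$ is a law of $\cl{H'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The profinite group $\Gamma=\cl{\nu(H)}\le\cl{H'}$ is topologically finitely
generated. The group $\nu(H)\cong H$ contains copies $H_1,H_2,\ldots$ of $H$
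which generate their restricted direct product. By Lemma~\ref{lem:direct},
$\Gamma$ contains all finite direct powers of the non-trivial profinite group
$\cl{H_1}$. Choose a prime $q$ for which $\cl{H_1}$ has a non-trivial Sylow
$q$-subgroup. The Sylow $q$-subgroups of $\Gamma$ then have infinite rank.

On the other hand, $q$ satisfies the hypothesis of
Proposition~\ref{prop:relation}. So the elements $a,t$ of
Proposition~\ref{prop:generic} satisfy a $q$-essential relation, and this
relation is a law of $\Gamma$. This contradicts Lemma~\ref{lem:rank}, and proves
the first assertion. The second follows because a double coset separable group is
residually finite and has the Wilson--Zalesskii property
\cite[Corollary~1.2]{Min23}.
\end{proof}

\section{Proof of Theorem B}\label{sec:B}

We keep the notation of Theorem~\ref{thm:B}. Let $\Lv_\ell$ be the level
containing $V$, and fix $o\in\Lv_\ell\setminus V$. A word in $V^*$ is regarded as
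a vertex by concatenation. The map $\phi$ is an endomorphism of $K$, and
$\phi^n(x)=\prod_{w\in V^n}\lambda_w(x)$ fixes $\Lv_{n\ell}$. In particular,
$\phi$ has no non-trivial fixed point. The first lemma is the truncation argument
of \cite{DR26}, applied to $\phi$.

\begin{lemma}\label{lem:solve}
If $PQ$ is closed in $G$, then for every $c\in K'$ the equation $x=c\,\phi(x)$
has exactly one solution $x\in K$.
\end{lemma}

\begin{proof}
The intersection $PQ\cap\lambda(K)$ consists of the elements
$\lambda(x\phi(x)^{-1})$ with $x\in K$. Put
$x_n=c\,\phi(c)\cdots\phi^{n-1}(c)$, so that $c=x_n\phi^n(c)\phi(x_n)^{-1}$.
Let $N\trianglelefteq G$ have finite index. It is non-trivial, and
$\lambda_v(c)\in\rist_G(v)'$ for every $v$, so Lemma~\ref{lem:grig} gives
$\lambda(\phi^n(c))\in N$ for large $n$. Then $\lambda(c)$ is congruent modulo
$N$ to $\lambda(x_n\phi(x_n)^{-1})\in PQ$. Since $PQ$ is closed, it contains
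$\lambda(c)$, and a solution exists. If $x$ and $x'$ are solutions, then $\phi$
fixes $x^{-1}x'$, so $x=x'$.
\end{proof}

\begin{lemma}\label{lem:universal}
Suppose that $PQ$ is closed in $G$. Then $K$ does not have subexponential
activity. Moreover, there are $f,g\in K$ such that every element of $K\times K$
equals $(f|_p,g|_p)$ for some vertex $p$ fixed by both $f$ and $g$.
\end{lemma}

\begin{proof}
For $s\in K'$, let $\Delta(s)\in K$ be the solution of $x=\lambda_o(s)\phi(x)$.
Since $\lambda_o(K)$ commutes with $\phi(K)$, uniqueness shows that
$\Delta\colon K'\to K$ is a homomorphism. Hence $\Delta(K'')\le K'$. For every
$w\in V^*$, the element $\Delta(s)$ fixes $wo$, and has section $\Delta(s)$ at
$w$ and section $s$ at $wo$. By Lemma~\ref{lem:lawless} there is $1\ne h\in K''$.
Then $A_{n\ell}(\Delta(h))\ge(2m)^n$, which proves the first assertion.

Given elements $s_v\in K''$, $v\in V$, apply Lemma~\ref{lem:solve} to
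$c=\prod_{v\in V}\lambda_v(\Delta(s_v))\in K'$. The solution satisfies
\[
 x=\prod_{v\in V}\lambda_v\bigl(\Delta(s_v)\,x\bigr).
\]
By induction on $n$, for $w=v_1\cdots v_n\in V^n$ it fixes $wo$, and
\begin{equation}\label{eq:sections}
 x|_{wo}=s_{v_1}\cdots s_{v_n}.
\end{equation}

Let $u$ be a vertex moved by $h$. For $k\in K$, the commutator
$\sigma(k)=[h,\lambda_u(k)]=(\lambda_u(k)^{-1})^h\lambda_u(k)$ lies in $K''$,
fixes $u$, and has section $k$ at $u$. Let $k_1,\ldots,k_m$ generate $K$ as a
monoid, and write $V=\{p_1,\ldots,p_m,p_1',\ldots,p_m'\}$. Let $f$ be the
solution $x$ obtained from $s_{p_i}=\sigma(k_i)$ and $s_{p_i'}=1$. Let $g$ be the
one obtained from $s_{p_i}=1$ and $s_{p_i'}=\sigma(k_i)$. For
$w=p_{i_1}\cdots p_{i_r}p_{j_1}'\cdots p_{j_n}'$, formula \eqref{eq:sections}
shows that $f$ and $g$ fix $wou$, with sections $k_{i_1}\cdots k_{i_r}$ and
$k_{j_1}\cdots k_{j_n}$ respectively.
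\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Under the isomorphism $\lambda(K)\rho(K)\cong K\times K$, the subgroups $P$ and
$Q$ become the graphs of $\phi$ and of the identity. So both are isomorphic to
$K$, and $P\cap Q=1$ because $\phi$ has no non-trivial fixed point.

Closedness is checked as in \cite{DR26}. In the regular branch case,
$\prod_{x\in X}\lambda_x(K)\cong K^d$ has finite index in $G$, and inside it $P$
and $Q$ are graphs of homomorphisms $K\to K^{d-1}$. In the self-similar case,
each of $P,Q$ has the form $\{\prod_{u\in U}\lambda_u(k):k\in K\}$ for a finite
set $U$ of pairwise incomparable vertices. On the finite-index subgroup
$\bigcap_{u\in U}\St_G(u)$, the sections at $U$ are homomorphisms to $G$. Our
subgroup is defined there by three closed conditions: these sections agree, they
lie in $K$, and every vertex with no prefix in $U$ is fixed.

Suppose that $PQ$ is closed, and take $f,g$ from Lemma~\ref{lem:universal}. That
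lemma excludes case~(4). As $K$ is infinite, $f$ has infinitely many sections,
which excludes case~(3). Every relation between $f$ and $g$ is a law of $K$, so
$\langle f,g\rangle\cong F_2$ by Lemma~\ref{lem:lawless}. This excludes case~(1).
Finally, $K\ge\lambda(K)\rho(K)$ now contains $F_2\times F_2$. This finitely
presented group has a finitely generated subgroup with undecidable membership
problem \cite{Mih58}, so it is not subgroup separable. Subgroup separability
passes to subgroups, and case~(2) is excluded too.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Branch groups}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
All the groups listed are residually finite, so it suffices to find a subgroup
$K$ as in Theorem~\ref{thm:A}. In~(2), the group $K$ contains
$\lambda(K)\rho(K)\cong K\times K$, and is therefore infinite. Part~(1) is a
special case, and in~(4) we take $K=G$.

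In~(3), suppose that $|u|<|v|$ and that $K=\rist_G(u)$ is commensurable with
$\rist_G(v)$. A finite direct power of $K$ has finite index in $G$, so $K$ is
infinite and finitely generated. It contains the rigid stabilisers of two
vertices of level $|v|$, both conjugate to $\rist_G(v)$. Hence $K\times K$
virtually embeds in $K$. If $G$ is self-replicating, then the section map
$\St_G(0)\to G$ is surjective, and it sends the finite-index subgroup
$\prod_{x\in X}\rist_G(x)$ onto a copy of $\rist_G(0)$. So we can take for $u$
the root and $v=0$.
\end{proof}

An infinite finitely generated subgroup of the first Grigorchuk group or of the
Gupta--Sidki $3$-group is commensurable with a direct power of the ambient group
\cite{GW03,Gar16}. By Corollary~\ref{cor:main}(4), all these subgroups are
subgroup separable torsion groups without the Wilson--Zalesskii property.

\subsection{The Hanoi towers groups}
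The group $H^{(k)}\le\Aut(T_k)$ is generated by the automorphisms $a_{ij}$, where
$a_{ij}$ changes the first letter of a word belonging to $\{i,j\}$ into the other
one \cite{GS06}. In \cite[Question~9.1]{DR26} it is asked whether $H^{(k)}$ is
double coset separable for $k\ge4$. This reduces to the case $k=3$. Indeed,
$\langle a_{01},a_{02},a_{12}\rangle$ leaves the letters greater than $2$ in
place and acts on the subword formed by the other letters as $H^{(3)}$ does, so
it is isomorphic to $H^{(3)}$. The latter is regular branch \cite{GS06,BSZ12}. By
Theorem~\ref{thm:A}, no $H^{(k)}$ with $k\ge3$ has the Wilson--Zalesskii property
or is double coset separable.

\subsection{The GGS-group with constant defining vector}
Let $d\ge3$, and let $a\in\Aut(T_d)$ add $1$ modulo $d$ to the first letter of a
word. Let $b$ fix the first level, with section $b$ at $d-1$ and section $a$ at
the other first-level vertices. Put $G=\langle a,b\rangle$, and let $L$ be the
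normal closure of $a^{-1}b$. The last part of \cite[Question~9.1]{DR26} asks
whether $G''$ is finitely generated. The branching and projection properties used
below are known for prime $d$ \cite{FAZR14,FT22}, and we include their short
verification.

\begin{proposition}\label{prop:GGS}
The groups $L'$ and $G''\cong(L')^d$ are finitely generated. The group $G$ does
not have the Wilson--Zalesskii property, and it contains two closed subgroups
isomorphic to $L'$ with trivial intersection and non-closed product.
\end{proposition}

\begin{proof}
The elements $a$ and $b$ have order $d$, so $G'\le L$ both have finite index and
are finitely generated. The conjugate $b_i=b^{a^i}$ has section $b$ at $i-1$ and
section $a$ at the other first-level vertices. These conjugates generate
$\St_G(1)$, which therefore projects onto $G$ at each such vertex.

The element $b_i^{-1}b_{i+1}$ has section $a^{-1}b$ at $i$, its inverse at $i-1$,
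and trivial sections elsewhere on the first level. It normally generates $G'$, so
$G'\le\prod_{x\in X}\lambda_x(L)$. The normal closures in $\St_G(1)$ of
$b_0^{-1}b_1$ and of $b_1^{-1}b_2$ are supported below $\{d-1,0\}$ and
$\{0,1\}$, and both project onto $L$ at $0$. Their commutator is
$\lambda_0(L')$. It follows that
\[
 \prod_{x\in X}\lambda_x(L')=G''\le L'.
\]

Next, $[b_0a^{-1},b_1a^{-1}]=b_{-1}^{-2}b_{-2}b_0$ lies in $L'$ and has section
$a^{-1}b$ at $d-1$. So $L'\ne1$, and $L'$ projects onto $L$ at $d-1$. Choose
$g_1,\ldots,g_r\in L'$ whose sections $l_1,\ldots,l_r$ at $d-1$ generate $L$. The
elements $g_i$ and $\rho([l_i,l_j])$ generate a subgroup of $L'$ containing
$\rho(L')$. Conjugating by powers of $a$, we see that $G''$ lies in a finitely
generated subgroup of $L'$. Since $L'/G''\le G'/G''$ is finitely generated, so is
$L'$, and hence so is $G''$.

The quotient $G/L'$ is finitely generated and virtually abelian, so $L'$ is
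closed. As $G$ is self-similar and finite-state, Corollary~\ref{cor:main}(2) and
Theorem~\ref{thm:B} apply with $K=L'$.
\end{proof}

\section{Open questions}\label{sec:questions}

Theorem~\ref{thm:A} removes the activity assumption from the failure of double
coset separability completely. For the finer statement that the factors can be
chosen closed, Theorem~\ref{thm:B} leaves one class of regular branch groups
undecided, namely those containing a pair $f,g$ as in Lemma~\ref{lem:universal}.
Such groups contain $F_2\times F_2$ and are not finite-state.

\begin{question}
Does every finitely generated regular branch group contain two \emph{closed}
finitely generated subgroups whose product is not closed? Can the product in
Theorem~\ref{thm:B}, or the one in \cite[Theorem~A]{DR26}, ever be closed in such
a group?
\end{question}

Our proofs iterate a self-embedding, and they say nothing about branch groups
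which have no subgroup as in Theorem~\ref{thm:A}. We do not know whether
self-similarity, without self-replication, provides such a subgroup.

\begin{question}
Can a finitely generated self-similar branch group be double coset separable?
\end{question}

\end{document}
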